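\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sphere}{\mathcal{S}^{d-1}}
\newcommand{\convweak}{\ \stackrel{\rm (d)}{\longrightarrow}\ }
\newcommand{\link}{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{A short proof of the limit laws\\ for the diameter of an elliptical cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the limit theorems of Demichel, Ferm\'in and Soulier for the Euclidean
  diameter of an i.i.d.\ elliptical sample whose radius is in the Gumbel domain of attraction. The
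  difficult case is that of a multiple largest eigenvalue. There, we couple the outer points of the
  cloud with those of a Gaussian cloud of another size. The midpoint and the difference of two
  Gaussian points are independent, so the probability that a pair is relevant splits into two
  elementary factors. The hypotheses are unchanged. The computation also corrects one constant in the
  centering: if the largest eigenvalue has multiplicity $k\geq2$ in dimension $d$, the factor $2d-k-1$
  of the original preprint must be replaced by $k-1$.
\end{abstract}

AMS Classification (2020): 60D05 60F05 60G70

\section{Introduction}

Consider independent copies $\X_1,\X_2,\dots$ of a random vector $\X$ in $\Rset^d$, $d\geq2$, and the
diameter of the first $n$ of them,
\begin{align*}
  M_n^{(2)}(\X) = \max_{1\leq i<j\leq n} \|\X_i-\X_j\| \; ,
\end{align*}
measured in the Euclidean norm. Suppose that the largest norm in the sample has Gumbel fluctuations,
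that is, $n\pr(\|\X\|>a_n+b_nt)\to\rme^{-t}$ for every real $t$, with $a_n\to\infty$ and $b_n=o(a_n)$.
The diameter is then at most $2a_n+O_P(b_n)$. How close it comes to this bound depends on how easily
two outer points find themselves in opposite directions.

For spherical distributions the diameter falls short of $2a_n$ by a term of order $b_n\log(a_n/b_n)$,
and its limit law is Gumbel. This is due to Matthews and Rukhin \cite{MR} for the normal law, to Henze
and Klein \cite{HK} for Kotz laws, and to Jammalamadaka and Janson \cite{JJ} under a general
uniformity condition on the tail. Demichel, Ferm\'in and Soulier \cite{DFS} treated elliptical
distributions and found two regimes, according to the multiplicity $k$ of the largest eigenvalue. If
$k=1$, the limit is a functional of two Poisson processes. If $k\geq2$, it is again Gumbel. These two
statements, Theorems~3.1 and~3.2 of \cite{DFS}, form the main result of that paper and are the subject
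of this one. All references to \cite{DFS} are to the arXiv version; we have not compared it with the
journal text.

Most of the work in \cite{DFS} concerns the case $k\geq2$. As in \cite{JJ}, the radii are truncated
and the number of distant pairs is approximated by a Poisson variable. To find its mean, the distance
is expanded in the two radii, one angle and $2(d-k)$ transverse coordinates. The radii are integrated
out by means of five lemmas of \cite{JJ}, and the other variables by dominated convergence. We know of
no other proof. The recent work of Henze and Jammalamadaka \cite{HJ} on uniform points in an ellipsoid
also proceeds by a local expansion of the distance.

Two observations make this expansion, and the lemmas of \cite{JJ}, unnecessary. The first is that, up to
scale, the outer part of the cloud depends on $n$ and on the radial law only through the ratio
$a_n/b_n$. A Gaussian cloud of a suitable size has the same ratio, and we may study it instead. The
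second is that the truncation need not bear on the radii. If a long segment has its ends in a ball
barely large enough to contain it, then its midpoint has a small coordinate in the direction of the
segment. We truncate this one coordinate. For Gaussian points the midpoint is independent of the
difference, and the probability to be computed becomes the tail of a Gaussian norm multiplied by the
Gaussian measure of a short interval. The length of that interval accounts for the iterated logarithm
in the centering.

The constant that comes out differs from the one stated in \cite{DFS} when $2\leq k<d$. In that range
the statement of \cite{DFS} is off by a fixed shift, and we prove the corrected statement. The comments
after Theorem~\ref{theo:multiple} give a direct check and locate the error.

We have not seen the Gaussian coupling or the midpoint truncation used for this problem, although we
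know the proofs of \cite{MR,HK} only through the account in \cite{JJ}. The general plan of truncating
and then using a Poisson approximation comes from those three papers. The only result of extreme value
theory that we quote is the von Mises representation of the tail.

Section~\ref{sec:norm} sets the notation and describes a single vector with a large norm.
Section~\ref{sec:diameter} states and proves the two limit theorems. Two lemmas used there are proved
in Section~\ref{sec:lemmas}.

\section{Elliptical vectors with a large norm}
\label{sec:norm}

Throughout, $\X=TA\W$, where $A$ is an invertible $d\times d$ matrix, $\W$ is uniform on the unit
sphere $\sphere$, and $T>0$ is independent of $\W$. The eigenvalues of $A'A$ are
\begin{align*}
  \lambda_1=\dots=\lambda_k>\lambda_{k+1}\geq\dots\geq\lambda_d>0 \; .
\end{align*}
The spherical case $k=d$ is allowed. For $q>k$ put $\tau_q^2=\lambda_q/(\lambda_1-\lambda_q)$, and let
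\begin{align*}
  \kappa = \prod_{q=k+1}^d \Big(\frac{\lambda_1}{\lambda_1-\lambda_q}\Big)^{1/2} \; , \qquad
  D_k = 2^{(d-k)/2}\,\kappa\,\frac{\Gamma(d/2)}{\Gamma(k/2)} \; .
\end{align*}
The letter $C$, without index, denotes a constant which may change from line to line.

We assume that $T$ is unbounded and in the Gumbel domain of attraction. Writing $\bar F(x)=\pr(T>x)$,
this means that for some positive auxiliary function $\psi$, with $\psi(x)=o(x)$,
\begin{align}
  \label{eq:gumbel}
  \lim_{x\to\infty} \frac{\bar F(x+\psi(x)t)}{\bar F(x)} = \rme^{-t} \; ,
  \quad\text{locally uniformly in } t\in\Rset \; .
\end{align}
All auxiliary functions are asymptotically equivalent, and one of them is absolutely continuous, has
$\psi'(x)\to0$, and gives the von Mises representation
\begin{align}
  \label{eq:vonmises}
  \bar F(x) = \vartheta(x)\exp\Big(-\int_{x_0}^x\frac{\rmd y}{\psi(y)}\Big) \; ,
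  \qquad \lim_{x\to\infty}\vartheta(x)\in(0,\infty) \; ;
\end{align}
see \cite[Section~1.1]{Res}. For this function, $\psi(x+y)\leq\psi(x)+y/d$ if $x$ is large and
$y\geq0$, so the ratio in~(\ref{eq:gumbel}) is at most $2(1+t/d)^{-d}$ for $t\geq0$. It follows that
every auxiliary function satisfies $\psi(x+\psi(x)t)\sim\psi(x)$ for fixed $t$, and
\begin{align}
  \label{eq:bound}
  \bar F(x+\psi(x)t) \leq C(1+t)^{-d}\,\bar F(x) \qquad\text{for $t\geq0$ and large $x$.}
\end{align}

Let $\psi_A(x)=\sqrt{\lambda_1}\,\psi(x/\sqrt{\lambda_1})$, an auxiliary function of
$\sqrt{\lambda_1}T$. Orthogonal maps preserve distances and the law of $\W$. Using the singular value
decomposition of $A$, and replacing $T$ by $\sqrt{\lambda_1}T$, we may therefore assume that
\begin{align}
  \label{eq:normal-form}
  \X = T\Lambda^{1/2}\W \; , \qquad \Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_d) \; , \qquad
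  \lambda_1=1 \; , \qquad \psi_A=\psi \; .
\end{align}
We do so in all proofs. For $y\in\Rset^d$, write $y^\perp=(y_{k+1},\dots,y_d)$.

\begin{theorem}
  \label{theo:norm}
  Assume~(\ref{eq:gumbel}) and~(\ref{eq:normal-form}). As $x\to\infty$,
  \begin{align}
    \label{eq:tail}
    \pr(\|\X\|>x) \sim D_k \Big(\frac{\psi(x)}{x}\Big)^{(d-k)/2} \bar F(x) \; ,
  \end{align}
  and, given $\|\X\|>x$,
  \begin{align}
    \label{eq:local}
    \Big(\frac{\|\X\|-x}{\psi(x)},\frac{\X^\perp}{\sqrt{x\psi(x)}}\Big) \convweak
    (E,\tau_{k+1}G_{k+1},\dots,\tau_dG_d) \; ,
  \end{align}
  with $E$ standard exponential, the $G_q$ standard normal, and all of them independent.
\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item This is the part of \cite[Theorem~2.1]{DFS} that we need. The proof below is a condensed form of
  the one given there, included so that nothing is taken from \cite{DFS} without proof.
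\item From now on, $\{a_n\}$ is any sequence such that $n\pr(\|\X\|>a_n)\to1$, and $b_n=\psi_A(a_n)$.
  By~(\ref{eq:tail}) and~(\ref{eq:gumbel}),
  \begin{align}
    \label{eq:an-bn}
    \lim_{n\to\infty} n\pr(\|\X\|>a_n+b_nt) = \rme^{-t} \; , \qquad t\in\Rset \; .
  \end{align}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:norm}]
  If $k=d$, then $\|\X\|=T$ and the result is~(\ref{eq:gumbel}). Let $k<d$. The vector $\W^\perp$ has
  the density
  \begin{align*}
    g(w) = \frac{\Gamma(d/2)}{\pi^{(d-k)/2}\,\Gamma(k/2)}\,(1-\|w\|^2)^{k/2-1} \; , \qquad \|w\|<1 \; ,
  \end{align*}
  and $\|\X\|^2=T^2(1-Q(\W^\perp))$, where $Q(w)=\sum_{q>k}(1-\lambda_q)w_q^2$. Put
  $\phi=\sqrt{\psi(x)/x}$ and fix $t\geq0$. Given $\W^\perp=\phi w$, the event $\|\X\|>x+\psi(x)t$ has
  probability $\bar F(x)h_x(w)$, with
  \begin{align*}
    h_x(w) = \frac1{\bar F(x)}\,\bar F\Big(\frac{x+\psi(x)t}{\sqrt{1-\phi^2Q(w)}}\Big) \; .
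  \end{align*}
  Since $x\phi^2=\psi(x)$, (\ref{eq:gumbel}) gives $h_x(w)\to\rme^{-t-Q(w)/2}$. Since
  $(1-y)^{-1/2}\geq1+y/2$, (\ref{eq:bound}) gives $h_x(w)\leq C(1+\|w\|^2)^{-d}$. In particular the
  region $\|\W^\perp\|>1/2$ contributes only $O(\phi^{2d}\bar F(x))$ to the probability. Outside this
  region $g$ is bounded. By dominated convergence, for bounded continuous $f$,
  \begin{align*}
    \frac{\esp[f(\W^\perp/\phi)\,;\,\|\X\|>x+\psi(x)t]}{\phi^{d-k}\bar F(x)} \longrightarrow
    g(0)\,\rme^{-t}\int_{\Rset^{d-k}} f(w)\,\rme^{-Q(w)/2}\,\rmd w \; .
  \end{align*}
  The choice $f=1$, $t=0$ is~(\ref{eq:tail}). The general case shows that, given $\|\X\|>x$, the pair
  $((\|\X\|-x)/\psi(x),\W^\perp/\phi)$ converges weakly to $(E,(G_q/\sqrt{1-\lambda_q})_{q>k})$. Hence
  $T/x\to1$ in conditional probability, and~(\ref{eq:local}) follows from $X_q=\sqrt{\lambda_q}\,TW_q$.
\end{proof}

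\section{Limit laws for the Euclidean diameter}
\label{sec:diameter}

\subsection{Case $k=1$: one major axis}

Here the outer points gather near the two ends of one axis, and only a bounded number of them compete
for the diameter.

\begin{theorem}
  \label{theo:simple}
  If~(\ref{eq:gumbel}) holds and $k=1$, then
  \begin{align*}
    \frac{M_n^{(2)}(\X)-2a_n}{b_n} \convweak Z = \max_{i,j\geq1}\Big\{\Gamma_i^++\Gamma_j^-
    -\frac14\sum_{q=2}^d\frac{\lambda_q}{\lambda_1-\lambda_q}(G_{i,q}^+-G_{j,q}^-)^2\Big\} \; .
  \end{align*}
  Here $\{\Gamma_i^+\}$ and $\{\Gamma_i^-\}$ are Poisson processes on $\Rset$ with intensity
  $\frac12\rme^{-t}\,\rmd t$, the $G_{i,q}^\pm$ are standard normal, and all these objects are
  independent.
\end{theorem}

\paragraph{Comments}
Almost surely, only finitely many sums $\Gamma_i^++\Gamma_j^-$ exceed any given level, so the maximum
is attained and finite. The Poisson limit behind the proof is that of \cite{DFS}. We shorten the
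argument by the standard device of cutting at a deterministic level, used for instance in \cite{HKl}
for the smallest enclosing ball.

\begin{proof}[Proof of Theorem~\ref{theo:simple}]
  Describe $\X_i$ by the mark $(t_i,v_i,\varepsilon_i)$, where $t_i=(\|\X_i\|-a_n)/b_n$,
  $v_i=\X_i^\perp/\sqrt{a_nb_n}$, and $\varepsilon_i$ is the sign of the first coordinate $X_{i,1}$.
  This sign is symmetric and independent of $(t_i,v_i)$. Put $\Delta_{ij}=(\|\X_i-\X_j\|-2a_n)/b_n$.
  By the parallelogram identity,
  \begin{align*}
    \frac{\|\X_i-\X_j\|^2-4a_n^2}{4a_nb_n} = t_i+t_j-\frac{\|v_i+v_j\|^2}4
    +\frac{b_n(t_i^2+t_j^2)}{2a_n}-\frac{(X_{i,1}+X_{j,1})^2}{4a_nb_n} \; .
  \end{align*}
  For bounded marks, $X_{i,1}=\varepsilon_ia_n+O(b_n)$. Thus, uniformly over bounded marks,
  \begin{align}
    \label{eq:delta}
    \Delta_{ij} = t_i+t_j-\tfrac14\|v_i+v_j\|^2+o(1) \ \text{ if } \varepsilon_i\ne\varepsilon_j \; ,
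    \qquad \Delta_{ij}\to-\infty \ \text{ if } \varepsilon_i=\varepsilon_j \; .
  \end{align}

  Let $Z_n=\max_{i<j\leq n}\Delta_{ij}$. For an integer $K$, let $Z_n^K$ and $Z^K$ be the maxima
  defining $Z_n$ and $Z$, restricted to the points with $t_i>-K$ and $\Gamma_i^\pm>-K$ respectively
  (with $\max\emptyset=-\infty$). The number of $i\leq n$ with $t_i>-K$ is binomial, and
  by~(\ref{eq:an-bn}) it converges weakly to a Poisson variable with mean $\rme^K$. Given this number,
  the retained marks are i.i.d. By~(\ref{eq:local}) with $x=a_n-Kb_n$, their law tends to that of
  $(E-K,(\tau_qG_q)_{q\geq2},\varepsilon)$, with $\varepsilon$ an independent symmetric sign. The limit
  is the law of the points $(\Gamma_i^\pm,(\pm\tau_qG_{i,q}^\pm)_{q\geq2},\pm1)$ with
  $\Gamma_i^\pm>-K$. Hence~(\ref{eq:delta}) and the continuous mapping theorem give
  $Z_n^K\convweak Z^K$ in $[-\infty,\infty)$.

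  The triangle inequality gives $\Delta_{ij}\leq t_i+t_j$. So $Z_n^K\leq z<Z_n$ forces $t_i>z+K$ for
  some $i$, and by~(\ref{eq:an-bn}),
  \begin{align*}
    0 \leq \pr(Z_n>z)-\pr(Z_n^K>z) \leq \rme^{-z-K}+o(1) \; .
  \end{align*}
  In the same way, $0\leq\pr(Z>z)-\pr(Z^K>z)\leq\rme^{-z-K}$. Take $z$ outside the countable set of
  atoms of the variables $Z^K$, let $n\to\infty$, and then let $K\to\infty$.
\end{proof}

\subsection{Case $k\geq2$: several major axes}

Points at a depth of order $b_n\log(a_n/b_n)$ now matter, and~(\ref{eq:gumbel}) is needed on a growing
range of $t$. We use the condition of \cite[Assumption~3.1]{DFS}.

\begin{assumption}
  \label{hypo:psi}
  The auxiliary function $\psi$ satisfies~(\ref{eq:vonmises}) and, for each $c>0$, with
  $\ell(x)=c\log(x/\psi(x))$,
  \begin{align*}
    \sup_{|t|\leq\ell(x)}\Big|\frac{\psi(x+\psi(x)t)}{\psi(x)}-1\Big| = o\Big(\frac1{\ell(x)}\Big) \; ,
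    \qquad x\to\infty \; .
  \end{align*}
\end{assumption}

The assumption is not affected by a rescaling of $T$. It gives, uniformly for $|t|\leq\ell(x)$,
\begin{align}
  \label{eq:uniform}
  \log\frac{\bar F(x+\psi(x)t)}{\bar F(x)} = o(1)-\int_0^t\frac{\psi(x)\,\rmd y}{\psi(x+\psi(x)y)}
  = -t+o(1) \; .
\end{align}
Define
\begin{align}
  \label{eq:dn}
  d_n = \frac{k-1}2\log\frac{a_n}{b_n}-\log\log\frac{a_n}{b_n}-\log C_k \; , \qquad
  C_k = \frac{(k-1)\,2^{k-4}\,\Gamma(k/2)}{\kappa\sqrt\pi} \; .
\end{align}

\begin{theorem}
  \label{theo:multiple}
  If~(\ref{eq:gumbel}) and Assumption~\ref{hypo:psi} hold and $2\leq k\leq d$, then
  \begin{align*}
    \lim_{n\to\infty}\pr\Big(\frac{M_n^{(2)}(\X)-2a_n}{b_n}+d_n\leq z\Big) = \rme^{-\rme^{-z}} \; ,
    \qquad z\in\Rset \; .
  \end{align*}
\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item The theorem covers the explicit sequence used in \cite{DFS}. With $\lambda_1=1$ and
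  $n\bar F(x_n)\to1$, that sequence is
  \begin{align*}
    a_n = x_n-\psi(x_n)\omega_n \; , \qquad
    \omega_n=\frac{d-k}2\log\frac{x_n}{\psi(x_n)}-\log D_k \; .
  \end{align*}
  Indeed $n\bar F(a_n)\sim\rme^{\omega_n}$ by~(\ref{eq:uniform}), and
  $\psi(a_n)/a_n\sim\psi(x_n)/x_n$ by Assumption~\ref{hypo:psi}, so that $n\pr(\|\X\|>a_n)\to1$
  by~(\ref{eq:tail}).

\item In \cite[Theorem~3.2]{DFS} the constant is $\gamma C_k$, with $\gamma=(2d-k-1)/(k-1)$. For $k=d$
  both constants equal that of \cite[Theorem~1.1]{JJ}. For $k<d$ we have $\gamma>1$, and the centering
  of \cite{DFS} leads to the limit $\exp(-\rme^{-z}/\gamma)$. A first moment bound is enough to decide
  between the two. For a Gaussian cloud, (\ref{eq:truncation}) and~(\ref{eq:mean}) below show that the
  variable in Theorem~\ref{theo:multiple} exceeds $z$ with probability at most $\rme^{-z}+o(1)$. The
  constant $\gamma C_k$ would make this probability tend to $1-\exp(-\gamma\rme^{-z})$, which is larger
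  than $\rme^{-z}$ for large $z$.

\item The factor $\gamma$ arises because \cite{DFS} truncates the radii $T_i$ near $x_n$, whereas the
  norms stop near $a_n$. Pairs having a norm between these two levels add to the mean number of distant
  pairs, but are absent from a typical sample. The second condition of \cite[Lemma~3.3]{DFS}, on two
  pairs with a common point, then fails. In its verification the radius of the common point is averaged
  out before the square is taken.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{theo:multiple}}

We first choose the Gaussian cloud. Let $\Y,\Y_1,\Y_2,\dots$ be i.i.d.\ centered Gaussian vectors with
covariance matrix $\Lambda$. They are of the form~(\ref{eq:normal-form}), with a $\chi_d$ radius whose
tail is
\begin{align}
  \label{eq:chi}
  \bar H(y) \sim \frac{2^{1-d/2}}{\Gamma(d/2)}\,y^{d-2}\,\rme^{-y^2/2} \; .
\end{align}
Theorem~\ref{theo:norm} applies to $\Y$ with the auxiliary function $1/y$, and yields
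\begin{align}
  \label{eq:gauss-tail}
  \pr(\|\Y\|>y) \sim D_k\,y^{k-d}\bar H(y) \sim B\,y^{k-2}\,\rme^{-y^2/2} \; , \qquad
  B=\frac{2^{1-k/2}\kappa}{\Gamma(k/2)} \; .
\end{align}
Omitting the index $n$, set
\begin{align*}
  \alpha=\sqrt{a_n/b_n} \; , \qquad m=\big\lceil 1/\pr(\|\Y\|>\alpha)\big\rceil \; .
\end{align*}
Both tend to infinity, and by~(\ref{eq:tail}) and~(\ref{eq:gauss-tail}),
\begin{align}
  \label{eq:match}
  n\bar F(a_n) \sim \alpha^{d-k}/D_k \sim m\bar H(\alpha) \; .
\end{align}
We use two lemmas, proved in Section~\ref{sec:lemmas}. The first is a quantile coupling of the radii.

\begin{lemma}
  \label{lem:coupling}
  The two clouds can be constructed on one probability space so that, for every $z\in\Rset$, almost
  surely,
  \begin{align*}
    \max\Big\{z,\frac{M_n^{(2)}(\X)-2a_n}{b_n}+d_n\Big\}
    -\max\Big\{z,\alpha\big(M_m^{(2)}(\Y)-2\alpha\big)+d_n\Big\} \longrightarrow 0 \; .
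  \end{align*}
\end{lemma}

The second is an elementary version of the Poisson approximation of Silverman and Brown~\cite{SB}.

\begin{lemma}
  \label{lem:poisson}
  Let $\link$ be a symmetric measurable relation on $\Rset^d$, and call $\{i,j\}$ a link if $i\ne j$
  and $\Y_i\link\Y_j$. Put $p=\pr(\Y_1\link\Y_2)$ and $p^*=\sup_y\pr(y\link\Y)$. If $mp\leq1$, then
  \begin{align*}
    \Big|\pr(\text{no link in }\{1,\dots,m\})-\prod_{j=1}^{m-1}(1-jp)\Big| \leq m^3pp^* \; .
  \end{align*}
\end{lemma}

Fix $z\in\Rset$ and put $r=d_n-z$ and $u=2\alpha-r/\alpha$. By Lemma~\ref{lem:coupling}, it is enough
to show that $\pr(M_m^{(2)}(\Y)\leq u)\to\exp(-\rme^{-z})$. The definition~(\ref{eq:dn}) gives
\begin{align}
  \label{eq:r}
  r\sim(k-1)\log\alpha \; , \qquad \alpha^{1-k}\,\rme^r=\frac{\rme^{-z}}{2C_k\log\alpha} \; .
\end{align}

\paragraph{Step 1: truncation of the midpoint.}
Fix $s>0$ and let $\delta=(r/2+s)/\alpha$, so that $\delta\to0$ and $u/2+\delta=\alpha+s/\alpha$. For
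distinct $y,y'\in\Rset^d$, write $y'-y=\rho\theta$ with $\rho>0$ and $\theta\in\sphere$, and let
$\mu=\langle(y+y')/2,\theta\rangle$. Then
\begin{align}
  \label{eq:ends}
  \langle y',\theta\rangle=\mu+\rho/2 \; , \qquad \langle y,\theta\rangle=\mu-\rho/2 \; .
\end{align}
Define a symmetric relation by
\begin{align*}
  y\link y' \quad\Longleftrightarrow\quad \rho>u \ \text{ and } \ |\mu|\leq\delta \; .
\end{align*}
If $\rho>u$ and $|\mu|>\delta$, then by~(\ref{eq:ends}) one of the two points has norm greater than
$\alpha+s/\alpha$. Therefore
\begin{align}
  \label{eq:truncation}
  0 \leq \pr(\text{no link in }\{1,\dots,m\})-\pr(M_m^{(2)}(\Y)\leq u)
  \leq m\pr(\|\Y\|>\alpha+s/\alpha) \longrightarrow \rme^{-s} \; .
\end{align}

\paragraph{Step 2: the probability of a link.}
The difference $\Y_2-\Y_1$ and the midpoint $(\Y_1+\Y_2)/2$ are independent, with the laws of
$\sqrt2\,\Y$ and $\Y/\sqrt2$. Given the difference, $\mu$ is thus centered normal with variance
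$\langle\theta,\Lambda\theta\rangle/2\in[\lambda_d/2,1/2]$. So the conditional probability that
$|\mu|\leq\delta$ is equivalent to $2\delta/\sqrt{\pi\langle\theta,\Lambda\theta\rangle}$, uniformly in
$\theta$. Given $\rho>u$, (\ref{eq:local}) shows that $\theta^\perp\to0$, hence
$\langle\theta,\Lambda\theta\rangle\to1$, in probability. By bounded convergence,
(\ref{eq:gauss-tail}) and $u^2/4=\alpha^2-r+o(1)$,
\begin{align*}
  p \sim \frac{2\delta}{\sqrt\pi}\,\pr(\|\Y\|>u/\sqrt2)
  \sim \frac{r}{\alpha\sqrt\pi}\,B\,(\sqrt2\,\alpha)^{k-2}\,\rme^{-\alpha^2+r} \; .
\end{align*}
Since $1/m\sim B\alpha^{k-2}\rme^{-\alpha^2/2}$, we obtain from~(\ref{eq:r}) that
\begin{align}
  \label{eq:mean}
  \frac{m^2p}2 \sim \frac{2^{k/2-2}}{B\sqrt\pi}\,r\,\alpha^{1-k}\,\rme^r \longrightarrow
  \frac{(k-1)\,2^{k/2-3}}{B\sqrt\pi\,C_k}\,\rme^{-z} = \rme^{-z} \; .
\end{align}

\paragraph{Step 3: links to a given point.}
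Fix $y$, and suppose that $y\link y'=y+\rho\theta$. By~(\ref{eq:ends}), both $\|y\|$ and
$\langle y',\theta\rangle$ are at least $\rho/2-\delta$, which exceeds $\alpha/2$ for large $n$. So we
may assume that $\|y\|\geq\alpha/2$. The points $y$ and $y'$ have the same projection $y_\theta$ on the
hyperplane orthogonal to $\theta$, whence $\|y'\|^2\geq\|y_\theta\|^2+(\rho/2-\delta)^2$. As all
$\lambda_q\leq1$, the density of $\Y$ at $y'$ is at most $C\rme^{-\|y'\|^2/2}$. In polar coordinates
centered at $y$,
\begin{align*}
  \pr(y\link\Y) \leq C\int_{\sphere}\rme^{-\|y_\theta\|^2/2}\,\rmd\theta
  \int_u^\infty\rho^{d-1}\,\rme^{-(\rho/2-\delta)^2/2}\,\rmd\rho \; .
\end{align*}
The first integral equals
$C\int_0^{\pi/2}\rme^{-(\|y\|\sin\beta)^2/2}(\sin\beta)^{d-2}\,\rmd\beta$, which is
$O(\|y\|^{1-d})=O(\alpha^{1-d})$ because $2\beta/\pi\leq\sin\beta\leq\beta$. The substitution
$w=\rho/2-\delta$ bounds the second by $C\bar H(u/2-\delta)$. Since
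$u/2-\delta=\alpha-(r+s)/\alpha$, this is $O(\rme^r\bar H(\alpha))$ by~(\ref{eq:chi}).
With~(\ref{eq:match}) and~(\ref{eq:r}), we get
\begin{align}
  \label{eq:degree}
  mp^* = O(\alpha^{1-k}\,\rme^r) = O(1/\log\alpha) \; .
\end{align}

By~(\ref{eq:mean}) and~(\ref{eq:degree}), $mp\to0$ and $m^3pp^*\to0$. Lemma~\ref{lem:poisson}
and~(\ref{eq:mean}) show that the probability of having no link tends to $\exp(-\rme^{-z})$, whatever
the value of $s$. Letting $s\to\infty$ in~(\ref{eq:truncation}) completes the proof. \qed

\section{Proof of Lemmas~\ref{lem:coupling} and~\ref{lem:poisson}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
  Let $S_1<S_2<\cdots$ be the partial sums of i.i.d.\ standard exponential variables. We use the
  classical fact that $(S_i/S_{n+1})_{i\leq n}$ is an ordered uniform sample on $(0,1)$. Let the $\W_i$
  be i.i.d., uniform on $\sphere$ and independent of the $S_i$. With
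  $\bar F^{\leftarrow}(v)=\inf\{x:\bar F(x)\leq v\}$, put
  \begin{align*}
    T_i=\bar F^{\leftarrow}(S_i/S_{n+1}) \; , \ \ i\leq n \; , \qquad
    R_i=\bar H^{\leftarrow}(S_i/S_{m+1}) \; , \ \ i\leq m \; .
  \end{align*}
  Up to the order of their points, $\X_i=T_i\Lambda^{1/2}\W_i$ and $\Y_i=R_i\Lambda^{1/2}\W_i$ are
  clouds with the required laws. Let $\sigma=\sqrt{a_nb_n}$, so that
  $\sigma(\alpha+t/\alpha)=a_n+b_nt$. We compare $\X_i$ with $\sigma\Y_i$.

  Put $N=\alpha^{d-k}/D_k$ and $L=2d\log\alpha$, and work on the almost sure event $S_j/j\to1$.
  By~(\ref{eq:uniform}), (\ref{eq:chi}) and~(\ref{eq:match}), uniformly for $|t|\leq2L$,
  \begin{align}
    \label{eq:same-tail}
    S_{n+1}\,\bar F(a_n+b_nt) \sim N\rme^{-t} \sim S_{m+1}\,\bar H(\alpha+t/\alpha) \; .
  \end{align}
  Let $\xi_i=\log(N/S_i)$ and $I=\{i\geq1:\xi_i\geq-L\}$. The largest $\xi_i$ is
  $\xi_1=(d-k)\log\alpha+O(1)$, which lies in $[-L,L]$ for large $n$. Since $a_n-b_nL$ and
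  $\alpha-L/\alpha$ tend to infinity, (\ref{eq:same-tail}) at $t=-L$ gives $N\rme^L=o(n\wedge m)$.
  Hence $I\subset\{1,\dots,n\wedge m\}$ for large $n$.

  Now $T_i>a_n+b_nt$ if and only if $S_i<S_{n+1}\bar F(a_n+b_nt)$. By~(\ref{eq:same-tail}) this reads
  $\xi_i>t+o(1)$, with an error that does not depend on $i$ and is uniform for $|t|\leq2L$. Therefore,
  for large $n$ and uniformly in $i$,
  \begin{align*}
    T_i=a_n+b_n(\xi_i+o(1)) \ \text{ if } i\in I \; , \qquad
    T_i\leq a_n-b_n(L-1) \ \text{ if } i\notin I \; .
  \end{align*}
  The same argument gives the same two statements for $\sigma R_i$.

  Recall that $\|\Lambda^{1/2}\W_i\|\leq1$. The first statement gives
  $\max_{i\in I}\|\X_i-\sigma\Y_i\|=o(b_n)$, so the distances between points indexed by $I$ agree in
  the clouds $\{\X_i\}$ and $\{\sigma\Y_i\}$ up to $o(b_n)$. In either cloud, any other distance is at
  most $2a_n+b_n(\xi_1-L+2)$. This is less than $2a_n+b_n(z-d_n)$ for large $n$, because
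  $\xi_1+d_n\leq(d-1)\log\alpha+O(1)$. The lemma follows, since
  $(\sigma M_m^{(2)}(\Y)-2a_n)/b_n=\alpha(M_m^{(2)}(\Y)-2\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
  We add the points one at a time. Let $A_j$ be the event that there is no link in $\{1,\dots,j\}$, and
  put $\pi_j=\pr(A_j)$ and $e_j=\pr(A_j,\Y_j\link\Y_{j+1})$, so that $\pi_0=\pi_1=1$. Note that
  $p\leq p^*$, and that two given pairs with one common index are both links with probability at most
  $pp^*$. By exchangeability and Bonferroni's inequalities,
  \begin{align*}
    0 \leq je_j-(\pi_j-\pi_{j+1}) \leq j^2pp^* \; .
  \end{align*}
  By independence, $\pr(A_{j-1},\Y_j\link\Y_{j+1})=p\pi_{j-1}$. On $A_{j-1}\setminus A_j$, the index $j$
  is linked to a smaller one. Hence both $e_j$ and $p\pi_j$ lie between $p\pi_{j-1}-jpp^*$ and
  $p\pi_{j-1}$, and so
  \begin{align*}
    |\pi_{j+1}-(1-jp)\pi_j| \leq 2j^2pp^* \; .
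  \end{align*}
  As $0\leq1-jp\leq1$ for $j<m$, iterating this bound gives a total error of at most
  $2pp^*\sum_{j<m}j^2\leq m^3pp^*$.
\end{proof}

\end{document}
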